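\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\Wl}{W_{\mathrm{lex}}}
\newcommand{\Wc}{W_{\mathrm{cf}}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{\bf A short proof that the average parallelism\\ of a trace monoid exists and is algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trace has two natural sizes: its \emph{length}, which counts letters, and its
\emph{height}, which counts Cartier--Foata factors. Krob, Mairesse and Michos
showed that, in any trace monoid, the mean height of the traces of length $n$
and the mean length of the traces of height $n$ are asymptotic to algebraic
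multiples of $n$. We give a short proof of this result. It rests on an
elementary inequality for languages in which membership is unaffected by the
repetition of a letter. The same argument handles both means and all
dependence graphs, connected or not, and it needs no spectral theory. We also
recover the asymptotic number of traces of each length and of each height.
\end{abstract}

\section{Introduction}

A trace records an execution of a concurrent system, up to the order of
independent actions. Performing the actions of a trace $t$ one by one takes
$|t|$ steps, the \emph{length} of $t$. Performing independent actions together
takes $h(t)$ steps, the \emph{height} of $t$. To compare these two times over
a whole trace monoid $\M$, one introduces the series
\[
F=\sum_{t\in\M}x^{h(t)}y^{|t|},\qquad
L=\sum_{t\in\M}y^{|t|},\qquad
H=\sum_{t\in\M}x^{h(t)}.
\]
Krob, Mairesse and Michos \cite{KMM} observed that $F$ is rational. Their main
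result is that the limits
\begin{equation}\label{eq-limits}
\lambda_{\M}=\lim_{n}\frac{\sum_{|t|=n}h(t)}{n\cdot\#\{t:|t|=n\}},\qquad
\gamma_{\M}=\lim_{n}\frac{\sum_{h(t)=n}|t|}{n\cdot\#\{t:h(t)=n\}}
\end{equation}
exist and are positive algebraic numbers, given by explicit formulas.

Rationality is the easy part. The difficulty is that the coefficients of a
rational series may oscillate, because of poles on the circle of convergence
other than the positive one. Such poles do occur for $\sum_t h(t)y^{|t|}$. In
\cite{KMM} they are located, and their multiplicities are counted, through a
block-by-block spectral analysis of a transfer matrix.

We bound the orders of all these poles at once, without locating them. Traces
have two classical normal forms, one suited to the length and one to the
height. In both, a run of equal symbols can be lengthened or shortened freely.
Summing over the run lengths gives an inequality (Lemma~\ref{le-key}), and the
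full result, formulas included, follows by partial fractions
(Proposition~\ref{pr-main}). The only result on traces that we use without
proof is the existence and uniqueness of the Cartier--Foata decomposition,
which is needed to define the height.

\section{Traces and Their Height}

Let $\Sigma$ be a finite non-empty alphabet and let $D$ be a reflexive
symmetric relation on it. We call $(\Sigma,D)$ the \emph{dependence graph}.
Letters $a,b$ are \emph{dependent} if $(a,b)\in D$, and \emph{independent}
otherwise. A \emph{trace} is a class of words of $\Sigma^*$ under exchanges of
adjacent independent letters. Under concatenation, traces form the \emph{trace
monoid} $\M=\M(\Sigma,D)$. All the words in a trace $t$ have the same length,
written $|t|$.

\medskip

A product of one or more pairwise independent letters is a \emph{clique}. Let
$\Cl$ be the finite set of cliques and let $C$ be their greatest length. A pair
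of cliques $(c,d)$ is \emph{admissible} if each letter of $d$ is dependent on
some letter of $c$. Cartier and Foata \cite[Chap.~I]{CF} proved that each trace
$t$ can be written in exactly one way as a product $c_1\cdots c_m$ of $m\geq0$
cliques with all the pairs $(c_i,c_{i+1})$ admissible. This is the \emph{CF
decomposition} of $t$, and $h(t)=m$ is the \emph{height}. In Viennot's picture
of $t$ as a heap of pieces \cite{Vi}, the $c_i$ are the layers of the heap.

\medskip

For $t\in\M$ and $a\in\Sigma$, we have
\begin{equation}\label{eq-basic}
h(t)\leq|t|\leq C\,h(t),\qquad h(t)\leq h(ta)\leq h(t)+1.
\end{equation}
The first two inequalities are clear. For the last two, let $c_j$ be the last
factor of $t$ that contains a letter dependent on $a$, with $j=0$ if there is
none. We obtain the CF decomposition of $ta$ by adding $a$ to $c_{j+1}$ if
$j<m$, and by appending $a$ as a new factor if $j=m$.

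\begin{example}\label{ex-1}
Take $\Sigma=\{a,b,c\}$, with $a$ and $b$ as the only independent letters. Then
$\Cl=\{a,b,c,ab\}$. The trace $baacb$ has CF decomposition $(ab,a,c,b)$, so its
length is $5$ and its height is $4$.
\end{example}

\section{The Two Normal Forms}

Let $X$ be a finite set, and write $\ell(w)$ for the number of symbols of a
word $w\in X^*$. A \emph{cell} is a set of the form
\[
s_1^+\cdots s_p^+=\{s_1^{m_1}\cdots s_p^{m_p}\ :\ m_1,\dots,m_p\geq1\},
\]
where $p\geq0$, $s_i\in X$ and $s_i\neq s_{i+1}$. For $p=0$, the cell consists
of the empty word $\varepsilon$. Cutting words into maximal runs of equal
symbols shows that the cells partition $X^*$. Borrowing a term from temporal
logic, we call a language \emph{stutter-invariant} if it is a union of cells.

\medskip

Fix a total order on $\Sigma$. Let $\Wl\subset\Sigma^*$ consist of the
lexicographically least word of each trace, and let $\Wc\subset\Cl^*$ consist
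of the CF decompositions. Each of these languages is in bijection with $\M$.
The function $\ell$ gives the length of the trace on $\Wl$, and its height on
$\Wc$.

\begin{lemma}\label{le-stutter}
The languages $\Wl$ and $\Wc$ are stutter-invariant.
\end{lemma}

For $\Wl$, this follows from the description by forbidden factors due to
Anisimov and Knuth \cite{AK}, whose proof we include.

\begin{proof}
Let $w=s_1^{m_1}\cdots s_p^{m_p}$ be cut into maximal runs. We must show that
membership of $w$ does not depend on the exponents.

Every pair $(c,c)$ is admissible, because $D$ is reflexive. Hence $w\in\Wc$ if
and only if all the pairs $(s_i,s_{i+1})$ are admissible.

We claim that $w\notin\Wl$ if and only if $w$ has a factor $bua$, where $a<b$
are letters and $a$ is independent of every letter of $bu$. Given such a
factor, replacing it by $abu$ gives a smaller word of the same trace.
Conversely, suppose that $w=vbw_1$ and $vaw_2$ are in the same trace, with
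$a<b$. Write $bw_1=buaw_3$, where $a$ does not occur in $bu$. Exchanges
preserve the relative order of occurrences of dependent letters, and in
particular of equal letters. In passing from $vbuaw_3$ to $vaw_2$, the
displayed $a$ overtakes all the letters of $bu$, so it is independent of them.
This proves the claim.

Thus $w\notin\Wl$ if and only if there are $i<j$ such that $s_j<s_i$ and $s_j$
is independent of $s_i,\dots,s_{j-1}$. This condition does not involve the
exponents.
\end{proof}

\begin{example}
In Example~\ref{ex-1}, with $a<b<c$, the language $\Wl$ consists of the words
without the factor $ba$. The trace $baacb$ lies in the cell $a^+b^+c^+b^+$ of
$\Wl$, and in the cell $(ab)^+a^+c^+b^+$ of $\Wc$.
\end{example}

\section{The Generating Functions and Their Poles}

Write $(N|n)$ for the $n$-th coefficient of a series $N$ in one variable, and
$\rho_N$ for its radius of convergence. Besides $L=F(1,y)$ and $H=F(x,1)$, we
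need the series
\[
G=\frac{\partial F}{\partial x}(1,y)=\sum_{t\in\M}h(t)\,y^{|t|},\qquad
\tilde G=\frac{\partial F}{\partial y}(x,1)=\sum_{t\in\M}|t|\,x^{h(t)},
\]
whose coefficients are the numerators in \eqref{eq-limits}.

\begin{proposition}\label{pr-rat}
The series $F$, $L$, $H$, $G$ and $\tilde G$ are rational functions over $\Q$.
\end{proposition}

This is an application of the transfer matrix method. The representation of
$F$ used below is that of \cite[Prop.~4.1]{KMM}.

\begin{proof}
For $c,d\in\Cl$, let $A_{cd}=xy^{|c|}$ if $(c,d)$ is admissible, and $A_{cd}=0$
otherwise. Let $u$ be the row of ones and let $v$ be the column
$(xy^{|c|})_{c\in\Cl}$. The traces of height $m\geq1$ contribute $uA^{m-1}v$ to
$F$, so
\[
F=1+u(\mathrm{Id}-A)^{-1}v.
\]
By Cramer's rule, $QF=P$, where $P\in\Z[x,y]$ and $Q=\det(\mathrm{Id}-A)$.
There are finitely many traces of each length, so we may put $x=1$ in this
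identity and in its derivative with respect to $x$. This gives $QL=P$ and
$QG=P_x-Q_xL$, the polynomials being evaluated at $(1,y)$. Since $Q(1,y)$ has
constant term $1$, the series $L$ and $G$ are rational. Exchanging the roles of
$x$ and $y$ deals with $H$ and $\tilde G$.
\end{proof}

We come to the main step. For a complex number $z$, put
\[
\delta(z)=|z|+|1-z|-1.
\]
By the triangle inequality, $\delta(z)\geq0$, with equality only on the segment
$[0,1]$.

\begin{lemma}\label{le-key}
Let $W\subset X^*$ be stutter-invariant. Let $f:X^*\to\R$ satisfy
$f(\varepsilon)=0$ and $|f(ws)-f(w)|\leq K$ for all $w\in X^*$ and $s\in X$.
Set
\[
N(z)=\sum_{w\in W}z^{\ell(w)},\qquad T(z)=\sum_{w\in W}f(w)\,z^{\ell(w)}.
\]
If $r=|z|<\min(1,\rho_N)$ and $\delta=\delta(z)$, then
\begin{equation}\label{eq-key}
|N(z)|\leq N\Bigl(\frac{r}{1+\delta}\Bigr),\qquad
\delta\,|T(z)|\leq K\,N(r).
\end{equation}
\end{lemma}

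The obvious bound on $|T(z)|$ is $KrN'(r)$. The second inequality says that,
away from the positive axis, the derivative can be dropped.

\begin{proof}
Since $|f(w)|\leq K\ell(w)$, all the series converge absolutely. By the
triangle inequality, it is enough to treat a single cell
$W=s_1^+\cdots s_p^+$. Then $N(z)=(z/(1-z))^p$. As $1-r+\delta=|1-z|$, both
sides of the first inequality are equal to $(r/|1-z|)^p$.

For the second inequality, put
\[
q=\frac{r}{1-r},\qquad B_i=s_1^+\cdots s_i^+,\qquad
T_i=\sum_{w\in B_i}f(w)\,z^{\ell(w)}.
\]
We show by induction that $\delta|T_i|\leq Kq^i$. The case $i=p$ is the
required inequality, and $T_0=0$. For $i\geq1$, deleting the last symbol is a
bijection from $B_i$ onto the disjoint union of $B_{i-1}$ and $B_i$, and it
changes $f$ by at most $K$. Hence
\[
|T_i-z(T_{i-1}+T_i)|\ \leq\ K\sum_{w\in B_i}r^{\ell(w)}\ =\ Kq^i,
\]
and so $|1-z|\,|T_i|\leq r|T_{i-1}|+Kq^i$. Multiplying by $\delta$ and using
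the induction hypothesis, we get
\[
|1-z|\cdot\delta|T_i|\ \leq\ Krq^{i-1}+K\delta q^i\ =\ (1-r+\delta)Kq^i
\ =\ |1-z|\cdot Kq^i.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr-poles}
Let $(N,T)$ be either $(L,G)$ or $(H,\tilde G)$, and let $\rho=\rho_N$.

\noindent
1) The point $\rho$ is a pole of $N$, and the only one in the disc
$|z|\leq\rho$. Call its order $k=k_N$.

\noindent
2) The function $T$ has no pole in $|z|<\rho$. On the circle $|z|=\rho$, its
poles have order at most $k+1$ at $\rho$, and at most $k$ elsewhere.
\end{proposition}

\begin{proof}
For $(L,G)$, take $W=\Wl$, and let $f(w)$ be the height of the trace of
$w\in\Sigma^*$. For $(H,\tilde G)$, take $W=\Wc$, and let $f(w)$ be the sum of
the lengths of the cliques in $w\in\Cl^*$. By Lemma~\ref{le-stutter} and
\eqref{eq-basic}, Lemma~\ref{le-key} applies in both cases with $K=C$. Since
$1\leq(N|n)\leq|X|^n$, we have $0<\rho\leq1$.

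Let $|\zeta|=\rho$ and $\zeta\neq\rho$, so that $\delta(\zeta)>0$. Let
$z=r\zeta/\rho$, with $r$ increasing to $\rho$. Then $r/(1+\delta(z))$ tends to
a limit smaller than $\rho$, so $N(z)$ stays bounded by the first inequality in
\eqref{eq-key}. Thus $\zeta$ is not a pole of $N$. A rational series has a pole
on its circle of convergence, which proves 1).

The second inequality in \eqref{eq-key} now gives
$T(z)=O((\rho-r)^{-k})=O(|\zeta-z|^{-k})$, which bounds the order of $T$ at
$\zeta$. Finally, $0\leq(T|n)\leq Kn(N|n)$. So $T$ converges for $|z|<\rho$,
and $0\leq T(r)\leq KrN'(r)=O((\rho-r)^{-k-1})$.
\end{proof}

For $L$, part 1) is a theorem of Goldwurm and Santini \cite{GS}, who also
worked with lexicographic normal forms; Csikv\'ari \cite{Cs} gave another
proof. For $H$, it appears in \cite{KMM}. The substitution $z\mapsto z/(1-z)$,
which underlies the first inequality in \eqref{eq-key}, is the classical device
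of Smirnov words \cite[Chap.~III]{FS}. It is known for traces too: $L(y)$ is
the growth series of a right-angled Coxeter group evaluated at $y/(1-y)$, and
Athreya and Prasad \cite{AP} prove this by a direct count. We have not found
the second inequality in the literature.

\medskip

The next section does not require the values of $k_L$ and $k_H$. They are
determined in \cite[Props.~4.5 and~4.6]{KMM}, and for completeness we derive
them in the Appendix.

\begin{proposition}\label{pr-orders}
If $(\Sigma,D)$ is connected, then $k_L=k_H=1$. In general, let $L_s$ and $H_s$
be the series of the connected components of $(\Sigma,D)$, and let $e$ be the
number of components with a single letter. Then:

\noindent
1) $\rho_L=\min_s\rho_{L_s}$, and $k_L$ is the number of components attaining
the minimum;

\noindent
2) $\rho_H=\prod_s\rho_{H_s}$, and $k_H$ is $e$ if $e=|\Sigma|$, and $e+1$
otherwise.
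\end{proposition}

\section{Average Height and Average Length}

Under the uniform distribution on the traces of length $n$, the mean height is
$(G|n)/(L|n)$. Under the uniform distribution on the traces of height $n$, the
mean length is $(\tilde G|n)/(H|n)$. The following statement contains
Proposition~5.1 of \cite{KMM} and the formulas that accompany it.

\begin{proposition}\label{pr-main}
For every trace monoid $\M$, we have
\[
\frac{(G|n)}{(L|n)}=\lambda_{\M}\,n+O(1),\qquad
\frac{(\tilde G|n)}{(H|n)}=\gamma_{\M}\,n+O(1),
\]
where
\begin{equation}\label{eq-formulas}
\lambda_{\M}=\frac{[(\rho_L-y)^{k_L+1}G]_{y=\rho_L}}
{k_L\,\rho_L\,[(\rho_L-y)^{k_L}L]_{y=\rho_L}},\qquad
\gamma_{\M}=\frac{[(\rho_H-x)^{k_H+1}\tilde G]_{x=\rho_H}}
{k_H\,\rho_H\,[(\rho_H-x)^{k_H}H]_{x=\rho_H}}.
\end{equation}
In particular, the limits \eqref{eq-limits} exist. They are algebraic numbers,
with $\lambda_{\M}\in\Q(\rho_L)\cap[1/C,1]$ and
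$\gamma_{\M}\in\Q(\rho_H)\cap[1,C]$.
\end{proposition}

\begin{proof}
Keep the notation $N,T,\rho,k$ of Proposition~\ref{pr-poles}. By that
proposition, the numbers
\[
\alpha=[(\rho-z)^kN(z)]_{z=\rho},\qquad
\beta=[(\rho-z)^{k+1}T(z)]_{z=\rho}
\]
are finite, and $\alpha\neq0$. Since $N$ and $T$ lie in $\Q(z)$, the pole
$\rho$ is algebraic and $\alpha,\beta\in\Q(\rho)$.

Expand $N$ and $T$ in partial fractions. The $n$-th coefficient of
$(\zeta-z)^{-j}$ is $\binom{n+j-1}{j-1}\zeta^{-n-j}$. The expansions contain
the terms $\alpha(\rho-z)^{-k}$ and $\beta(\rho-z)^{-k-1}$ respectively. By
Proposition~\ref{pr-poles}, each of the other fractions has either
$|\zeta|>\rho$, or $|\zeta|=\rho$ and a smaller exponent $j$. Therefore
\begin{align}
(N|n)&=\frac{n^{k-1}}{(k-1)!}\,\rho^{-n-k}\,\bigl(\alpha+O(1/n)\bigr),
\label{eq-count}\\
(T|n)&=\frac{n^{k}}{k!}\,\rho^{-n-k-1}\,\bigl(\beta+O(1/n)\bigr).\nonumber
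\end{align}
Dividing gives $(T|n)/(N|n)=n\beta/(k\rho\alpha)+O(1)$, as required. The bounds
on $\lambda_{\M}$ and $\gamma_{\M}$ come from \eqref{eq-basic}.
\end{proof}

The original proof \cite[App.~A]{KMM} also begins with rationality and ends
with partial fractions. The two proofs differ in how they control the poles.
There, the automaton of cliques is unfolded into a larger one, and the two
determinants are compared cycle by cycle. Perron--Frobenius theory is applied
to a diagonal block for each set of connected components, and cancellation
between numerators and denominators is excluded. The spectra of the periodic
blocks are then computed and their multiplicities compared. Free commutative
monoids are treated apart, by an identity of Carlitz. Here,
Lemmas~\ref{le-stutter} and~\ref{le-key} take the place of all these steps.

Later work takes a probabilistic route. Abbes and Mairesse \cite{AM} construct
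the uniform measure on infinite traces, and compute the speedup from a Markov
chain on cliques. Abbes, Gou\"ezel, Jug\'e and Mairesse \cite{AGJM} prove limit
theorems for normal forms in the wider class of Artin--Tits monoids. These
results say more than the convergence of a mean. They concern irreducible
monoids, which for traces means a connected dependence graph.

\section{Two Examples}

The values below agree with the tables in \cite[App.~B]{KMM}.

\subsection{Two commuting letters}

The traces are the $a^ib^j$, of length $i+j$ and height $\max(i,j)$. We find
\[
L=\frac{1}{(1-y)^2},\quad G=\frac{y(2+y)}{(1-y)^3(1+y)},\quad
H=\frac{1+x}{(1-x)^2},\quad \tilde G=\frac{2x(2+x)}{(1-x)^3}.
\]
The series $G$ has a second pole on its circle of convergence, at $-1$. So the
additional poles allowed in Proposition~\ref{pr-poles} cannot be ruled out.
Formulas \eqref{eq-formulas} give $\lambda_{\M}=3/4$ and $\gamma_{\M}=3/2$.

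\subsection{The path on three letters}

For the monoid of Example~\ref{ex-1}, we have $F=(1+xy)/R$, where
\[
R=1-2xy-xy^2-x^2y^2+x^2y^3.
\]
Hence $L=1/(1-3y+y^2)$ and $H=(1+x)/(1-3x)$, with simple poles at
$\rho_L=(3-\sqrt5)/2$ and $\rho_H=1/3$. Formulas \eqref{eq-formulas} become
\[
\lambda_{\M}=\frac{R_x(1,\rho_L)}{\rho_LR_y(1,\rho_L)}=\frac{7+\sqrt5}{10},
\qquad
\gamma_{\M}=\frac{R_y(\rho_H,1)}{\rho_HR_x(\rho_H,1)}=\frac{11}{9}.
\]

\appendix

\section{Proof of Proposition~\ref{pr-orders}}

Proposition~\ref{pr-main} does not depend on this appendix, so we may use
\eqref{eq-count}.

\begin{proof}
Assume first that $(\Sigma,D)$ is connected. Consider the directed graph on
$\Cl$ whose arcs are the admissible pairs. It is strongly connected
\cite[Lemma~3.2]{KMM}, as the following argument shows. Fix a letter $a$, and
let $d(c)$ be the sum of the distances in $(\Sigma,D)$ from $a$ to the letters
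of the clique $c$. If $c\neq a$, choose a letter $b\neq a$ of $c$, and a
neighbour $b'$ of $b$ that is closer to $a$. Let $c'$ be the clique formed by
$b'$ and the letters of $c$ independent of $b'$. Then $(c',c)$ is admissible
and $d(c')<d(c)$. By induction on $d(c)$, every clique can be reached from the
arbitrary letter $a$. Since every clique has an arc to each of its own letters,
strong connectivity follows.

For each pair of cliques $(c,c')$, we can thus fix a word $\pi\in\Cl^*$ with
$c\pi c'\in\Wc$. Let $J$ bound the number of letters of $\Sigma$ in these
words. Let \emph{size} mean length if $N=L$, and height if $N=H$. In both
cases, the size of a CF decomposition is the sum of the sizes of its factors,
and these are positive. Two words $u,v\in\Wc$ of size $n\geq1$ can be joined
into a word $u\pi v\in\Wc$ of size between $2n$ and $2n+J$. From it we recover
$u$ and $v$, as the prefix and the suffix of size $n$. Hence
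\[
(N|n)^2\leq\sum_{j=0}^{J}(N|2n+j).
\]
By \eqref{eq-count}, this gives $n^{2k-2}=O(n^{k-1})$, so $k=1$.

\medskip

In general, $\M$ is the direct product of the monoids of the components. The
length of a trace is the sum of the lengths of its components, and its height
is the largest of their heights. Thus $L=\prod_sL_s$. At the point
$\min_s\rho_{L_s}$, each factor has either a simple pole or a finite positive
value. This proves 1).

For the height, we have
\[
\sum_{i\leq n}(H|i)=\prod_s\,\sum_{i\leq n}(H_s|i).
\]
A component with one letter has $\rho_{H_s}=1$ and contributes the factor
$n+1$. Any other component contains two distinct dependent letters, so that
$(H_s|n)\geq2^n$ and $\rho_{H_s}<1$. By the connected case, it contributes
$\Theta(\rho_{H_s}^{-n})$. The right-hand side is therefore
$\Theta(n^e\prod_s\rho_{H_s}^{-n})$. By \eqref{eq-count}, the left-hand side is
$\Theta(n^{k_H-1}\rho_H^{-n})$ if $\rho_H<1$, and $\Theta(n^{k_H})$ if
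$\rho_H=1$. Comparing the two sides proves 2).
\end{proof}

\end{document}
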